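\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cl}[thm]{Claim}
\newtheorem*{Thm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\Spec}{\operatorname{Spec}}

\title{Degeneration of curves on arbitrary polarized toric surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\emph{For which polarized toric surfaces, and in which characteristics, does every component of every Severi variety have the integral rational curves in its closure?} We settle this question for all lattice polygons and all characteristics $p\ne2$. The answer is negative exactly when the index of the lattice generated by the primitive normals of the polygon is divisible both by $p$ and by another prime. For $p\neq 2$ we also show, with no exceptions, that every component degenerates to components of all smaller positive genera.
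\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Severi varieties parametrize the integral curves of a given geometric genus in a linear system on a surface. A basic question about them is whether each irreducible component has curves of smaller genus, and ultimately rational curves, in its closure. For the plane this is the harder half of Harris' solution of the Severi problem \cite{Har86}. Tyomkin treated Hirzebruch surfaces \cite{Tyo07}, and Christ, He and Tyomkin found a tropical proof for the plane in every characteristic \cite{CHT23}.

The work closest to ours is \cite{CHT22}. Its Main Theorem gives a positive answer for toric surfaces whose polygon $\Delta$ is $h$-transverse, if the characteristic is zero or exceeds half the width $\mathtt w(\Delta)$. The same paper gives, for each prime, a polygon for which the answer is negative. Later, Severi varieties were shown to be irreducible in all characteristics for a subclass of the $h$-transverse polygons \cite{CHT25}. In characteristic zero, the components of genus one were classified by Barash and Tyomkin \cite{BT}. The degeneration question for general polygons was posed by Lang and Tyomkin \cite[\S1.2]{LT23}.

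Here we drop both the restriction on the polygon and the bound on the characteristic, assuming only that the characteristic is not $2$.

\subsection{The main results}
Let $K$ be an algebraically closed field of characteristic $p\ge0$. Let $M$ and $N$ be dual lattices of rank two, and $(S_\Delta,\mathcal L_\Delta)$ the polarized toric surface of a lattice polygon $\Delta\subset M_\RR$. Write $V^\irr_{g,\Delta}\subset|\mathcal L_\Delta|$ for the locus of integral curves of geometric genus $g$ that avoid the zero-dimensional orbits. By a \emph{component of genus $g$} we mean an irreducible component of its closure.

Let $N_\Delta\subseteq N$ be generated by the primitive normals of $\Delta$, and put $r(\Delta)=[N:N_\Delta]$. Call a positive integer \emph{mixed} if $p>0$ and the integer is divisible by $p$ and by some other prime.

\begin{Thm}
Let $\Delta$ be any lattice polygon, and assume $p\neq2$.
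\begin{enumerate}
\item Every component of genus $g$ contains a component of genus $g'$ for each $1\le g'\le g$.
\item All components of all genera contain $V^\irr_{0,\Delta}$ if and only if $r(\Delta)$ is not mixed.
\end{enumerate}
\end{Thm}

The condition in (2) holds whenever $S_\Delta$ has a smooth torus-fixed point, since then $r(\Delta)=1$. In particular it holds for every polarization of every smooth toric surface.

If $\Delta$ is $h$-transverse, then $N/N_\Delta$ is generated by $(0,1)$, and summing the normals below a widest slice shows that $r(\Delta)$ divides $\mathtt w(\Delta)$. A mixed integer is at least $2p$. So for $p\ne2$ we recover the Main Theorem of \cite{CHT22}. The counterexamples given there have index $2p$ or $6$.

Theorem~\ref{thm:main} is a sharper statement about individual components. It attaches to a component $V$ a divisor $d(V)$ of $r(\Delta)$. If $d(V)$ is not mixed, then $V\supset V^\irr_{0,\Delta}$, and in genus one the converse holds. We do not decide whether a component of genus at least two with mixed $d(V)$ contains $V^\irr_{0,\Delta}$. Characteristic $2$ is also left open, and we impose no tangency conditions.

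\subsection{The approach}
We follow \cite{CHT23,CHT22} in crossing walls between types of tropical curves until a cycle collapses, and in then travelling along a modular curve to a cusp where the genus drops. Without floor decompositions, a cycle may collapse at an arbitrary vertex. That vertex then carries an elliptic curve with a finite subgroup $G$, and the cusp we need exists only if $G$ is cyclic of order prime to $p$.

If $p\nmid|G|$, we carry the elliptic curve along the tropical curve towards a leg, where $G$ is cyclic. The main difficulty is to arrange that $p\nmid|G|$. For this we argue by contradiction. We collapse cycles one after another, recording each as a lattice point in a triangle dual to a vertex, and prove that walls can still be crossed at every stage. This lets us push a recorded point into a triangle that is non-degenerate modulo $p$. Finally we reopen the other cycles, using an identity which says that the areas of four triangles add up to twice the area of a fifth.

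\subsection{The structure of the paper}
Notation is fixed in \S\ref{sec:not}. The next two sections are combinatorial: \S\ref{sec:walls} introduces the moves between tropical curves, and \S\ref{sec:collapse} produces the required collapse. In \S\ref{sec:lift} we lift these results to algebraic curves. The Main Theorem is proved in \S\ref{sec:deg}.

\section{Notation and terminology}\label{sec:not}

We write $\ZZ_{(p)}$ for the localization of $\ZZ$ at $(p)$, so that $\ZZ_{(0)}=\QQ$.

\subsection{Severi varieties}
Let $u_1,\dots,u_n$ be the primitive inner normals of $\Delta$, each repeated according to the integral length of its side. A component $V$ of genus $g$ has dimension $g+n-1$, and its general member meets the toric boundary transversally \cite[Proposition~2.7]{CHT23}. Let $X$ be the normalization of a general member and $q_1,\dots,q_n\in X$ the points over the boundary. For $m\in M_\Delta:=\operatorname{Hom}(N_\Delta,\ZZ)$ put
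\[
D_m=\sum_i\langle m,u_i\rangle q_i .
\]
For $m\in M$ this is the divisor of the character $x^m$. Conversely, a smooth pointed curve on which $D_m$ is principal for all $m\in M$ has a map to $S_\Delta$, unique up to the torus action. In particular $V^\irr_{0,\Delta}$ is irreducible.

The group $M_\Delta/M$ is cyclic of order $r(\Delta)$, because $N_\Delta$ contains a primitive vector. We define $d(V)$ to be the order of its image in $\operatorname{Pic}^0(X)$ under $m\mapsto D_m$. This is a variant of the lattice invariant of \cite{LT23}.

\subsection{Tropical curves}
A \emph{type} $\Theta$ is a finite connected graph with ordered legs, together with slopes $s(e)\in N$ on the oriented edges. The slopes change sign with the orientation, and the outgoing slopes at each vertex sum to zero. Legs count as edges and are oriented outwards; the other edges are \emph{bounded}. The \emph{genus} is the first Betti number. The \emph{degree} is the list of slopes of the legs, which we assume to be non-zero and to span $N_\RR$. The \emph{multiplicity} of an edge is the integral length of its slope; the words heavier and lighter refer to it. A vertex is \emph{non-degenerate} if its slopes span $N_\RR$.

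A \emph{realization} assigns points $h(v)\in N_\RR$ to the vertices and lengths $\ell_e>0$ to the bounded edges, so that $h(w)-h(v)=\ell_es(e)$ whenever $e$ goes from $v$ to $w$. Linear functions are harmonic on a realization. The maximum principle therefore gives the following facts about realizable types.
\begin{itemize}
\item For $m\in M$ the flow $\langle m,s(e)\rangle$ has no directed cycles. Hence the slopes are bounded in terms of the degree.
\item If all edges leaving a subgraph are parallel, then all its slopes are parallel to them.
\item A component without legs of the complement of one vertex is mapped to a point. For two vertices, it is mapped into a line.
\end{itemize}

The \emph{moment} of an edge $e$ at $v$ is $\mu(e)=\det(s(e),h(v))$; cf.\ \cite{Mik17}. The moments form a real flow on $\Theta$. For genus $g$ and $n$ legs, the space of all flows has dimension $g+n-1$.

\begin{lem}\label{lem:flows}
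Let $\Theta$ be realizable with non-zero slopes. Any real numbers with sum zero on the edges at one vertex extend to a flow. If all vertices are non-degenerate, then the realizations form an open cone in a subspace of the space of flows. This subspace is cut out by $k-3$ independent conditions for each $k$-valent vertex.
\end{lem}

\begin{proof}
Each edge at $v$ begins a path to a leg that does not return to $v$. This gives the first claim. The conditions at $v$ say that the flow there has the form $\det(s(e),h(v))$ for a point $h(v)$, which is then unique.
\end{proof}

\section{Walls, moves and refinements}\label{sec:walls}

\subsection{Chambers and walls}
Consider realizable types with non-zero slopes and non-degenerate vertices. Such a type is
\begin{itemize}
\item a \emph{chamber} if it is trivalent;
\item a \emph{simple wall} if it is trivalent except for one $4$-valent vertex;
\item a \emph{flat wall} if it is trivalent except for two $4$-valent vertices joined by two edges.
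\end{itemize}
A \emph{facet} of a chamber is the type obtained by contracting the edges whose lengths vanish on a facet of its cone of realizations. The next lemma is a version of a classification due to Gathmann and Markwig \cite{GM07}.

\begin{lem}\label{lem:facets}
In Lemma~\ref{lem:flows}, two $4$-valent vertices impose the same condition only if they are joined by two edges. Every facet of a chamber is a simple wall, a flat wall, or the contraction of a cycle of three edges to a trivalent vertex.
\end{lem}

\begin{proof}
Suppose $v$ and $w$ impose the same condition. At $v$ it reads $\sum z_e\mu(e)=0$, where $z$ is non-constant and $\sum z_es(e)=0$. Two edges at $v$ that do not end at $w$ lie on a cycle, or on a path between legs, that avoids $w$ and passes $v$ once. So $z$ is constant on such edges, and we may take it to be zero there. Then at least two edges join $v$ to $w$. They are parallel, so there are exactly two.

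In a facet all vertices are non-degenerate, and the realizations have dimension $g+n-2$. If the genus has dropped, it has dropped by one and no vertex imposes a condition. This is the third case. Otherwise all vertices that are not trivalent are $4$-valent and impose the same condition. There are at most two of them, since three would leave no room for legs.
\end{proof}

To a non-degenerate vertex $v$ we attach the convex polygon $\Pi_v$ whose sides, read clockwise, are the slopes at $v$. A \emph{resolution} of a wall is a chamber having it as a facet. By Lemma~\ref{lem:flows}, the resolutions of a simple wall with $4$-valent vertex $v$ are as follows.
\begin{itemize}
\item If $\Pi_v$ is a quadrilateral, its diagonals give two resolutions, on opposite sides of the wall. The third splitting of $v$ is a resolution if and only if no two edges at $v$ are parallel. Its two triangles have smaller total area than $\Pi_v$.
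\item If two edges at $v$ have the same direction, then $\Pi_v$ is a triangle. There are two resolutions, one for each order of the two lines carrying these edges.
\end{itemize}
A flat wall likewise has two resolutions, one for each order of its two parallel edges.

Suppose a simple wall has parallel edges $e,f$ at $v$, where $e$ is bounded with other end $w$. Assume either that they have the same direction and $\ell_e<\ell_f\le\infty$ in some realization, or that they have opposite directions and $e$ is heavier. To \emph{slide $f$ along $e$} is to reattach $f$ at $w$ and replace $s(e)$ by $s(e)+s(f)$. The result is a simple wall, realizable with the same positions of the vertices. The inverse of a slide is a slide. Slides generalize the motion of elevators in \cite{CHT22,CHT25}.

\begin{defn}
Two chambers differ by a \emph{move} if they are resolutions of the same wall, or of two walls related by a slide. Moves generate an equivalence relation. A \emph{system} is a union of equivalence classes of chambers of one genus and degree.
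\end{defn}

Moves do not change the lattice generated by the slopes.

\subsection{Refinements}
Let $\Theta$ be a chamber, or a simple wall for which $\Pi_v$ is a quadrilateral. Glue the polygons of its vertices by translations along the sides dual to the bounded edges. This gives a flat surface with boundary $\Sigma(\Theta)$. A realization defines the closed $1$-form equal to $\det(\,\cdot\,,h(v))$ on $\Pi_v$, whose integrals along the sides are the moments. The lengths are positive exactly when the local primitives of this form are strictly concave across the interior sides.

Let $P$ be a finite set of lattice points in the interior of $\Sigma(\Theta)$, none of them a corner of a polygon. A flow prescribes heights at the corners of each polygon, up to a constant. Prescribe heights at the points of $P$ as well, and take the concave envelope on each polygon, as in \cite[Chapter~7]{GKZ94}. The data for which all points of $P$ are vertices of the envelopes form an open convex cone. For general data in this cone, add a small multiple of the envelopes to the primitives of a realization of $\Theta$. We obtain a chamber $\Theta[P]$ whose genus is larger by $|P|$.

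A general path in the cone crosses only walls, so $\Theta[P]$ is well defined up to equivalence. The following properties are immediate from the construction.
\begin{itemize}
\item $\Theta[P\sqcup P']$ is equivalent to $\Theta[P][P']$, for any choice of $\Theta[P]$.
\item The two diagonal resolutions of a wall have equivalent refinements by the same set $P$.
\item A chamber with a facet that is not a simple wall has the form $\Theta[\xi]$ for a chamber $\Theta$ and a point $\xi$. For a flat wall, $\xi$ lies on a side, and the other resolution reflects $\xi$ in the midpoint of that side. Otherwise $\xi$ is interior to a triangle.
\end{itemize}

\begin{lem}\label{lem:area}
Every non-empty system of positive genus contains a chamber of the form $\Theta[\xi]$. All chambers of genus zero and given degree are equivalent.
\end{lem}

\begin{proof}
Take an equivalence class in which all facets are simple walls; in genus zero this is automatic. Choose $\Theta$ in it so that $\Sigma=\Sigma(\Theta)$ has maximal area, and consider a facet with $4$-valent vertex $v$. If $\Pi_v$ is a quadrilateral, then $\Theta$ is a diagonal resolution by maximality.

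Otherwise two edges $e,f$ at $v$ have the same direction. We claim that both are legs. If both were bounded with $\ell_e\equiv\ell_f$, merging them and their far ends would give a type of genus $g$ with a $5$-valent vertex and $g+n-2$ parameters, contrary to Lemma~\ref{lem:flows}. So unless both are legs, one can be slid along the other. This enlarges a triangle to a trapezoid and keeps the other polygons, contradicting maximality.

Thus every facet can be crossed by flipping a diagonal or by interchanging two adjacent collinear boundary segments. Neither operation changes $\Sigma$. Nor do they change the set $Z$ of its vertices other than boundary points of angle $\pi$. Strict concavity shows that each boundary circle meets $Z$.

Only finitely many triangulations of $\Sigma$ arise in this way, since slopes are bounded. We identify their spaces of flows by recording the moments of the legs and the periods of the $1$-form relative to $Z$. Their closed cones then cover this vector space, because each facet has a cone on either side. So some two of the closed cones contain opposite flows, one of them general. The sum of the corresponding forms is $dF$ for a function $F$ that vanishes on $Z$, is locally concave away from $Z$, and is not constant. By the minimum principle $F\ge0$, and $F>0$ at interior points outside $Z$.

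Suppose a point of $Z$ has angle greater than $\pi$. Then it lies inside a segment through the interior of $\Sigma$ which makes the angle $\pi$ on one side. The function $F$ is concave on this segment, so it vanishes there, a contradiction. Hence there are no interior vertices, and by Gauss--Bonnet $\Sigma$ is a convex polygon. In particular the genus is zero, which proves the first claim.

This convex polygon is determined by the degree. For general moments of the legs, concavity determines the order of the legs along its sides, and the concave envelope determines the triangulation. The resulting chamber lies in every equivalence class, which proves the second claim.
\end{proof}

\subsection{Local models}
Let $\Xi$ be a realizable type with non-zero slopes and non-degenerate vertices, and let $v$ be a vertex. Assume that each other vertex is trivalent, or is $4$-valent and joined to $v$ by two edges. Let $H$ be a chamber whose degree is the list of slopes at $v$.

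Extend the moments of the legs of a general realization of $H$ to a flow on $\Xi$, and add a small multiple of this flow to a realization of $\Xi$. A small copy of $H$ then fits in at $v$. Each other $4$-valent vertex is resolved according to the order of the two lines joining it to $v$. We denote any chamber so obtained by $\Xi\langle H\rangle$.

\begin{lem}\label{lem:insert}
The equivalence class of $\Xi\langle H\rangle$ depends only on that of $H$.
\end{lem}

\begin{proof}
When the two lines of a pair pass each other and the type $H$ stays fixed, we cross a simple wall. A wall of $H$ on which no pair of lines coincides identically gives a wall of the same kind, and slides carry over.

Any other wall of $H$ gives a facet with an additional $4$-valent vertex. By Lemma~\ref{lem:facets} this facet is a flat wall. So the wall of $H$ is simple, with the two parallel legs at its $4$-valent vertex. It admits no slide, and its two resolutions give those of the flat wall.
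\end{proof}

\begin{lem}\label{lem:line}
Let $H$ be a chamber of genus one and degree $(s_1,\dots,s_4)$, with $s_3,s_4$ not parallel. Let $N_0$ be the lattice generated by the $s_i$. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] $H$ is equivalent to a resolution of a wall in which legs $1$ and $2$ are attached to the same vertex of the cycle.
\item[(b)] $H$ is equivalent to a resolution of a simple wall at whose $4$-valent vertex a leg is opposite to a lighter edge of the cycle.
\item[(c)] All slopes of $H$ lie in $N_0$, the vectors $s_3,s_4$ generate $N_0$, and no two legs are parallel.
\end{enumerate}
\end{lem}

\begin{proof}
Contract the bridge of $H$, if there is one, so that all legs are attached to the cycle. Identify the cycle with $\RR/\ZZ$, and let $\theta_i\in\RR$ represent the position of leg $i$. Balancing and the closing of the cycle show that the slope at $t$ is $\sum_i\{t-\theta_i\}s_i$, where braces denote fractional parts. Conversely, every $\theta$ defines a realized type by this formula.

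Choose $z\in\ZZ^4$, primitive modulo $(1,1,1,1)$, with $\sum z_is_i=0$. For $\{i,j,k,l\}=\{1,2,3,4\}$ we have
\[
N_0/(\ZZ s_k+\ZZ s_l)\cong\ZZ/(z_i-z_j).
\]
Move along the line $\theta+\tau z$ in either direction. The type changes only when legs collide, which happens at isolated times. All slopes on the cycle stay in one class modulo $N_0$.

Suppose we have reached a wall by moves, and consider the next type on the line. If it is a chamber, then the next collision is a wall by Lemma~\ref{lem:facets}. This always happens after a flat wall. Otherwise either the new edge has slope zero, or exactly one new vertex is degenerate. In the latter case a colliding leg is parallel to an adjacent edge $e$ of the cycle. Either (b) holds, or the leg slides along $e$ and gives the next collision. So, unless (b) holds, we can continue until a slope vanishes.

If the slopes are not in $N_0$, none ever vanishes. Since $z_1\ne z_2$, we reach (a).

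If the slopes are in $N_0$, we may take the line to be $\theta=\tau z$. A slope vanishes only when the distance from $\tau$ to $\ZZ$ is less than $1/\max|z_i-z_j|$. If $|z_1-z_2|\ge2$, we therefore reach the collision at $\tau\equiv1/|z_1-z_2|$, and (a) holds. If $|z_1-z_2|=1$, then $s_3,s_4$ generate $N_0$.

It remains to show that no two legs are parallel when the slopes lie in $N_0$. Otherwise a primitive functional on $N_0$ vanishing on two legs takes the values $\pm1$ on the other two. It defines an integral flow on $H$ without directed cycles, which is thus supported on one path. The cycle would then be mapped into a line, which is impossible in a chamber.
\end{proof}

\section{Collapsing a cycle}\label{sec:collapse}

In this section all systems have degree $(u_1,\dots,u_n)$. The legs are primitive, so an edge that is heavier than another edge is bounded. A point of $\Sigma(\Theta)$ is \emph{$p$-integral} if its barycentric coordinates in a triangle containing it lie in $\ZZ_{(p)}$.

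\begin{prop}\label{prop:collapse}
Assume $p\ne2$. Let $\cS$ be an equivalence class of chambers of genus $g\ge1$, and $L$ the $\ZZ_{(p)}$-span of their slopes. If $g=1$, assume that the $u_i$ span $L$. Then $\cS$ contains a chamber $\Theta[\xi]$ with $\xi$ $p$-integral.
\end{prop}

\subsection{Carrying a collapsed cycle across a wall}
Let $\cT$ be a system with the following property.
\begin{equation}\label{eq:star}
\text{If $\Theta[P]\in\cT$, then no side of $\Theta$ contains two points of $P$ or has its midpoint in $P$.}
\end{equation}
A \emph{thickening} of a wall $\Xi$ is a chamber of one of the following forms, where $v$ is a $4$-valent vertex of $\Xi$.
\begin{enumerate}
\item[(i)] $\Theta[\xi]$, where $\Theta$ resolves $\Xi$ and $\xi$ lies in no closed triangle arising from a $4$-valent vertex.
\item[(ii)] $\Xi'\langle H\rangle$, where $\Xi'$ is obtained by splitting an edge from $v$ to a trivalent vertex into two parallel edges, and $H$ has genus zero and is inserted at $v$.
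\item[(iii)] $\Xi\langle H\rangle$, where $H$ has genus one and is inserted at $v$.
\end{enumerate}
If $\Theta$ resolves $\Xi$ and $\Theta[\xi]\in\cT$, then $\Theta[\xi]$ is a thickening of $\Xi$. Indeed, \eqref{eq:star} prevents $\xi$ from lying on a side dual to one of the two parallel edges of a flat wall.

\begin{lem}\label{lem:resolve}
Suppose $\cT$ contains a thickening of $\Xi$, and let $\Theta'$ resolve $\Xi$. Then $\Theta'[\xi']\in\cT$ for some $\xi'$, with one possible exception. In the exceptional case the thickening has form \textup{(iii)}, no two edges at $v$ are parallel, and the slopes at each new vertex of $\Theta'$ generate a lattice containing all slopes of $H$.
\end{lem}

\begin{proof}
In case (i), perform the same move on $\Theta[\xi]$. In case (ii), Lemmas~\ref{lem:area} and~\ref{lem:insert} let us replace $H$ by any chamber of genus zero and the same degree. One of these gives $\Theta'[\xi']$, with $\xi'$ on the side dual to the split edge.

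In case (iii), apply Lemma~\ref{lem:line}, taking for legs $1,2$ either of the two pairs of edges that $\Theta'$ keeps together. A wall as in (a) has a resolution giving $\Theta'[\xi']$. If the wall is simple, split legs $1,2$ off the cycle; if it is flat, take either resolution. If (c) holds for both pairs, we are in the exceptional case.

In situation (b), the heavier leg of $H$ is a bounded edge of $\Xi$. Slide the edge of the cycle along it. This opens the cycle and splits that edge of $\Xi$ into two edges on the same line. The split edge is not one of the two parallel edges of a flat wall: a chamber of genus zero with five legs, three of them in the same direction, has these three on distinct lines. So we obtain a thickening of form (ii).
\end{proof}

\begin{lem}\label{lem:slide}
Let $\Xi^+$ be obtained from a simple wall $\Xi$ by sliding $f$ along $e$. If $\cT$ contains a thickening of $\Xi$, then it contains a thickening of $\Xi^+$.
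\end{lem}

\begin{proof}
Suppose first that neither $e$ nor $f$ is split. It suffices to reach a simple wall whose $4$-valent vertex carries $e$ and $f$. Sliding there and resolving gives a thickening of $\Xi^+$.

In case (i) such a wall is already at hand. In case (ii), let $a',a''$ be the parts of the split edge and $b$ the remaining edge. Replace $H$ by the tree in which $a'$ meets $e$, $a''$ meets $b$, and $f$ is the middle leg. Then contract the edge between $e$ and $f$. In case (iii), apply Lemma~\ref{lem:line} with $e,f$ as legs $1,2$. Alternative (c) is excluded, and (b) leads to form (ii). The wall in (a) is simple, since otherwise its vertex carrying $e,f$ would be degenerate.

Now suppose that $e$ or $f$ is split. Call the three ends of $e$ and $f$, in their order along the line, $A,B,C$, where $C$ may be at infinity. One of the two walls has edges $AB,AC$ of multiplicities $k_1,k_2$. The other has edges $AB,BC$ of multiplicities $k_1+k_2,k_2$. We consider chambers near the configurations
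\begin{gather*}
\mathrm I_1=(AB,AB,AC),\qquad \mathrm I_2=(AB,AC,AC),\qquad \mathrm T=(AB,BC,AC),\\
\mathrm{II}_1=(AB,AB,BC),\qquad \mathrm{II}_2=(AB,BC,BC).
\end{gather*}
In each of them, two edges with exactly one common end can be brought by moves to the $4$-valent vertex of a simple wall. For $\mathrm T$ this holds because the three lines move independently, by Lemma~\ref{lem:facets}. For the others it follows from Lemmas~\ref{lem:area} and~\ref{lem:insert}.

Sliding an edge $AC$ along $AB$ gives $\mathrm I_1\to\mathrm{II}_1$ and $\mathrm I_2\to\mathrm T\to\mathrm{II}_2$. The latter sequence can be run backwards from any $\mathrm{II}_2$.

Finally consider $\mathrm{II}_1$, with edges $AB$ of multiplicities $k',k''$. By \eqref{eq:star} we have $k'\ne k''$, so we may assume $k'\neq k_2$. If $k'>k_2$, slide $BC$ along the first edge to get $\mathrm I_1$. If $k'<k_2$, slide the first edge along $BC$. This gives $\mathrm T$, with $BC$ of multiplicity $k_2-k'<k''$. Sliding $BC$ along $AB$ now gives $\mathrm I_2$.
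\end{proof}

\subsection{The proof of Proposition~\ref{prop:collapse}}
For $p=0$ the proposition follows from Lemma~\ref{lem:area}. Let $p$ be odd, and suppose that the conclusion fails. For $0\le k\le g$ put
\[
\cS_k=\{\text{chambers }\Theta:\ \Theta[P]\in\cS\text{ for some $P$ with }|P|=k\}.
\]
Thus $\Theta\in\cS_k$ if and only if $\Theta[\xi]\in\cS_{k-1}$ for some $\xi$, and any point of $P$ can serve as $\xi$.

\begin{cl}\label{cl:side}
If $\Theta[P]\in\cS$, then each side of $\Theta$ contains at most one point of $P$, and such a point is not $p$-integral.
\end{cl}

\begin{proof}
Moves through flat walls permute arbitrarily the segments into which $P$ cuts a side. Among any three positive integers there are two, $k'$ and $k''$, with $k'/(k'+k'')\in\ZZ_{(p)}$. Indeed, if two have different valuations, take those. Otherwise use that three units cannot be pairwise opposite modulo an odd prime.

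So if a side has three segments, we can arrange that some $\xi\in P$ is $p$-integral in $\Theta[P\setminus\xi]$. The same is true if the only point on a side is $p$-integral in $\Theta$. Both contradict our assumption.
\end{proof}

Midpoints are $p$-integral, so each $\cS_k$ satisfies \eqref{eq:star}.

\begin{cl}\label{cl:system}
Each $\cS_k$ is a non-empty system.
\end{cl}

\begin{proof}
We use induction on $k$. Non-emptiness follows from Lemma~\ref{lem:area}. Let $\Theta[P]\in\cS$ with $|P|=k$, and let $\Theta'$ differ from $\Theta$ by a move. For each $\xi\in P$, apply Lemmas~\ref{lem:resolve} and~\ref{lem:slide} to $\Theta[\xi]\in\cS_{k-1}$. We get $\Theta'\in\cS_k$, unless the move crosses a simple wall and every $\xi\in P$ gives the exceptional case.

Assume this. Let $v$ be the $4$-valent vertex and $N_0$ the lattice generated by its slopes. Normalize areas so that primitive $N_0$-triangles have area $1$. The two new triangles of $\Theta'$ have area $1$. The set $P$ consists of $N_0$-points inside the union of the two new triangles of $\Theta$, so these have larger total area. Hence $\Theta$ is a diagonal resolution and $\Theta'$ is the third resolution.

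A primitive functional on $N_0$ vanishing on the new edge of $\Theta'$ takes the values $\pm1$ on the slopes at $v$. In suitable coordinates on $N_0$, the corners of $\Pi_v$ are therefore
\[
(0,0),\quad(a,1),\quad(l,0),\quad(b,-1),\qquad\text{with }|a+b-l|=1 .
\]
Thus $P$ lies on the horizontal diagonal. The refinements of both diagonal resolutions by $P$ belong to $\cS$. By Claim~\ref{cl:side}, $P$ is a single point and $p\mid l$. But the other diagonal cuts $\Pi_v$ into triangles of areas $l\pm1$. So the point is $p$-integral for that resolution, a contradiction.
\end{proof}

Call a triangle \emph{full} if its sides span $L$. If $\Theta[P]\in\cS$, then the points of $P$ differ from the corners of their triangles by elements of $L$. Those in a full triangle are therefore $p$-integral.

\begin{cl}\label{cl:full}
If $\Theta[P]\in\cS$, then no point of $P$ lies in a closed full triangle of $\Theta$.
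\end{cl}

\begin{proof}
Otherwise take the least $k$ such that $\cS_k$ contains a chamber $\Theta[\xi]$ with $\xi$ in a closed full triangle $ABC$. By our assumption $k\ge1$, so $\Theta[\xi,\xi']\in\cS_{k-1}$ for some $\xi'$. By minimality $\xi'$ lies in $ABC$ too. By Claim~\ref{cl:side} both points are interior. Let $(a,b,c)$ and $(a',b',c')$ be their barycentric coordinates.

Suppose that one coordinate agrees, say $c=c'$. Then $\Theta[\xi,\xi']$ has a simple wall dual to the trapezoid with bases $AB$ and $\xi\xi'$. Slide the edge dual to $\xi\xi'$ along the heavier edge dual to $AB$. We get a thickening of form (iii) of the flat wall obtained from $\Theta$ by splitting the latter edge. By Lemma~\ref{lem:resolve}, $\cS_{k-1}$ contains a chamber $\Theta[\eta][\eta']$ with $\eta$ on $AB$. This contradicts Claim~\ref{cl:side}.

So, after renaming the points and the corners, $a'<a$ and $b'<b$. Put
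\[
\xi^*=\xi+C-\xi'=(a-a',\ b-b',\ 1+c-c').
\]
We claim that $\Theta[\xi,\xi^*]\in\cS_{k-1}$. If $\xi'$ lies on the segment $\xi C$, this is a move through a flat wall.

Otherwise, say $\xi'$ is interior to $\xi BC$, so that $\xi^*$ is interior to $\xi AC$. Subdivide $ABC$ into the parallelogram $\xi\xi'C\xi^*$ and the five triangles
\[
AB\xi,\quad B\xi\xi',\quad B\xi'C,\quad A\xi\xi^*,\quad A\xi^*C .
\]
The dual curve, with a crossing at the parallelogram, defines a chamber. It is the third resolution of the wall of $\Theta[\xi,\xi']$ dual to the quadrilateral $A\xi\xi'C$. It is also the third resolution of the wall of $\Theta[\xi,\xi^*]$ dual to $B\xi\xi^*C$. This proves the claim.

Now $\xi'$ lies in the triangle $\xi BC$ of $\Theta[\xi]$, and $\xi^*$ lies in its triangle $\xi AC$. The point $\xi$ lies in the triangle $\xi'AB$ of $\Theta[\xi']$, and in the triangle $\xi^*AB$ of $\Theta[\xi^*]$. The areas of these four triangles relative to $ABC$ lie in $\ZZ_{(p)}$, and their sum is
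\[
a+b+c'+(1+c-c')=2 .
\]
As $p$ is odd, one of the areas is a unit. That triangle is full, contradicting the minimality of $k$.
\end{proof}

To finish, we find a chamber in some $\cS_k$ with $k\ge1$ all of whose triangles are full. This will contradict Claim~\ref{cl:full}. Note that the $u_i$ are non-zero in $L/pL$, since they are primitive in $N$.

\emph{Case 1: the $u_i$ span $L$.} If $n\ge4$, there are two legs independent modulo $p$ such that the remaining legs span $L/pL$. Indeed, take any independent pair. If the remaining legs lie on one line, then neither member of the pair lies on it, and we exchange one member for a remaining leg. Join the two legs at a vertex, replace them by their sum, and repeat. We get a tree all of whose triangles are full. It lies in $\cS_g$ by Claim~\ref{cl:system} and Lemma~\ref{lem:area}.

\emph{Case 2: the $u_i$ do not span $L$.} Then $g\ge2$, and some non-zero homomorphism $\varphi\colon L\to\ZZ/p$ kills all $u_i$. Choose $\Theta[P]\in\cS$ with $\Theta$ a tree. Since $\varphi$ kills the slopes of $\Theta$ but not those of $\Theta[P]$, there is $\xi\in P$ such that $\varphi$ is non-zero on the edges of the cycle of $\Theta[\xi]\in\cS_{g-1}$.

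If a bridge meets the cycle, contract it. The resulting simple wall has at least two resolutions, so one of them lengthens the cycle. Repeating this, we reach a chamber in $\cS_{g-1}$ in which each vertex lies on the cycle and carries a leg. The homomorphism $\varphi$ kills the legs and no edge of the cycle. Hence all its triangles are full. \qed

\section{Local liftability results}\label{sec:lift}

Fix a component $V$ of genus $g\ge1$, and put $\nu=g+n-3$. The pointed normalization of its generic member defines a subvariety of $\overline M_{g,n}$ of dimension $\nu$. Let $W$ be a normal projective variety, finite and surjective over this subvariety, that carries the corresponding family of stable curves. The divisors $D_m$ with $m\in M$ are principal on all smooth fibres. When we work along a curve in $W$, we pass to a finite cover of it if necessary to label the nodes.

\subsection{The type of a point}
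Let $y\in W$, let $R$ be the completed local ring at $y$, and let $t_e\in R$ be smoothing parameters for the nodes of the fibre $X_y$. An \emph{arc} at $y$ is a local homomorphism $R\to K[[t]]$ with smooth generic fibre.

Tropicalization along an arc \cite[\S3.3]{CHT22} gives slopes on the dual graph of $X_y$ and a realization with $\ell_e=\operatorname{ord}t_e$. We choose signs so that the degree is $(u_1,\dots,u_n)$. After scaling, $x^m$ restricts on each component of $X_y$ to a rational function with order $\langle m,s(e)\rangle$ at the point corresponding to $e$, and with no other zeros or poles. These functions glue along the edges with $\langle m,s(e)\rangle=0$.

The next lemma is an elementary form of the basic monoid of logarithmic geometry \cite{GS13}.

\begin{lem}\label{lem:local}
The slopes do not depend on the arc, so $y$ has a well-defined type. Let $\sigma$ be the closed cone of length vectors of this type, and $U_\sigma$ its affine toric variety.
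\begin{enumerate}
\item There is a morphism $\Spec R\to U_\sigma$ sending $y$ to the fixed point, such that the character $\ell_e$ pulls back to a unit times $t_e$. The types of nearby points are obtained by contracting the edges whose nodes are smoothed.
\item Suppose that $\dim\sigma=\nu$ and that only finitely many points of $W$ have the type of $y$. Then each facet of $\sigma$ gives the type of the general point of a complete curve in $W$ through $y$.
\end{enumerate}
\end{lem}

\begin{proof}
Only finitely many slope functions $s$ can occur. For each of them consider the monomials $\prod_{e\in\gamma}t_e^{\langle m,s(e)\rangle}$, where $\gamma$ is an oriented cycle and $m$ runs through a basis of $M$. Let $\widetilde Z\to\Spec R$ be the closure of the graph of all these functions. Its closed fibre is connected by Zariski's main theorem, and each closed point of that fibre is the centre of an arc.

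For given lengths, at most one balanced $s$ closes up all cycles. Indeed, a coordinate $c$ of the difference of two solutions satisfies $\sum\ell_ec_e^2=0$. So the closed fibre is partitioned into the open sets on which the monomials of a given $s$ are units. Hence only one $s$ occurs. Its monomials are units on $\widetilde Z$, and therefore in $R$.

By normality, $\ell_e\mapsto t_e$ now extends to a homomorphism from the monoid of integral non-negative functionals on $\sigma$ to $(R\setminus0)/R^\times$. It lifts to $R$ because the group of this monoid is free. The monomials remain units at nearby points, so the surviving edges keep their slopes. This proves (1).

In (2), the morphism to the completion of $U_\sigma$ is finite, and hence surjective. Take a curve lying over the one-dimensional orbit of the facet. It is a branch of a locus where certain nodes persist, so it is algebraic.
\end{proof}

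Consider a complete curve in $W$ whose general type is a flat wall, with $4$-valent vertices $v,w$. On the component of $v$, place the two other edges at $0$ and $\infty$. Let $\lambda$ be the ratio of the coordinates of the two nodes joining it to $w$, and define $\lambda'$ in the same way at $w$. A non-trivial character orthogonal to the parallel edges restricts to monomials on the two components, and these glue. Therefore
\begin{equation}\label{eq:lambda}
\lambda^{a}=(\lambda')^{a'}\qquad\text{for some non-zero integers }a,a'.
\end{equation}
As $W$ is finite over $\overline M_{g,n}$, both $\lambda$ and $\lambda'$ are non-constant.

The following is our version of the wall-crossing results of \cite{CHT23,CHT22}. The argument for non-emptiness goes back to \cite{Mik05}.

\begin{lem}\label{lem:W}
The chambers that occur as types of points of $W$ form a non-empty system of genus $g$.
\end{lem}

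\begin{proof}
Here we consider chambers of genus $g$. Choose $g+n-1$ general points of the torus over $K((t))$ whose tropicalizations are general. Some general member of $V$ passes through them. Since there are finitely many types, the moments of the realizations of its type span a space of dimension at least $g+n-1$. Hence its graph has genus $g$, and the moments span all flows.

A bridge to a subgraph without legs would force that subgraph to be contracted. By stability the subgraph would contain a cycle, on which all moments vanish; this is impossible. So every edge carries a flow and has non-zero slope. By the first claim of Lemma~\ref{lem:flows}, every vertex is then trivalent and non-degenerate.

A trivalent type of genus $g$ occurs at finitely many points. So Lemma~\ref{lem:local}(2) gives a complete curve for each facet of a chamber that occurs. For a simple wall this curve maps onto $\overline M_{0,4}$, and all three splittings occur. For a flat wall, the points with $\lambda=0$ and $\lambda=\infty$ give the two resolutions, by \eqref{eq:lambda}.

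Finally, two walls related by a slide are facets of one trivalent type whose cone has dimension $\nu$. It is the splitting that keeps $e$ and $f$ together. Lemma~\ref{lem:local}(2) applies to it as well.
\end{proof}

\subsection{Elliptic components}
Consider a non-isotrivial family of genus one curves $E$ over a complete curve, with marked points whose differences generate a finite group $G$. At a point of multiplicative reduction, the Tate uniformization gives a homomorphism $\chi\colon G\to\QQ/\ZZ$. It records the positions of the marked points on the cycle of length one.

The kernel of $\chi$ consists of roots of unity in $K$. It thus has order prime to $p$, and distinct marked points have distinct reductions on the N\'eron polygon. In particular,
\begin{equation}\label{eq:tate}
\text{if $\chi(G)\subset\ZZ_{(p)}/\ZZ$, then $p\nmid|G|$.}
\end{equation}

\begin{lem}\label{lem:cusps}
If $p\nmid|G|$, then every $\chi\colon G\to\QQ/\ZZ$ with cyclic kernel occurs, up to sign, at some point of the base.
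\end{lem}

\begin{proof}
Let $k\ge3$ be a multiple of $|G|$ prime to $p$. Then $\chi$ extends to a surjection $E[k]\to\frac1k\ZZ/\ZZ$, as one checks for each prime $l\mid k$. If $E[l]\subset G$, then $\chi$ is non-zero on $E[l]$ and any extension works. Otherwise some functional that is non-zero on $E[l]$ kills $G$, and we add it if necessary.

A finite cover of the base maps onto a modular curve of full level $k$ with fixed Weil pairing. This curve is irreducible \cite[IV.5]{DR73}, and its cusps give all such surjections.
\end{proof}

\begin{prop}\label{prop:drop}
Suppose that a point of $W$ has as its type a chamber $\Theta[\xi]$ of genus $g$, with $\xi$ $p$-integral. Then $V$ contains a component $V'$ of genus $g-1$ with $d(V')\mid d(V)$.
\end{prop}

\begin{proof}
We use three kinds of complete curves in $W$, named after the type of the general point.
\begin{itemize}
\item A \emph{vertex curve} has type $\Theta$, with a varying elliptic component at one vertex.
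\item An \emph{edge curve} has type $\Theta$, with a varying elliptic component at a new $2$-valent vertex on a bounded edge.
\item A \emph{flat curve} has type $\Theta$, with one edge split into two edges of multiplicities $k',k''$.
\end{itemize}
In the first two cases, the differences of the special points on the elliptic component generate a finite group $G$, and we call the curve \emph{good} if $p\nmid|G|$. A flat curve is \emph{good} if $k'/(k'+k'')\in\ZZ_{(p)}$.

The edges of a $2$-cycle have lengths proportional to $k'',k'$. The edges of the cycle around an interior point $\xi$ have lengths proportional to its barycentric coordinates. So Lemma~\ref{lem:local}(2) and \eqref{eq:tate} give a good vertex curve or a good flat curve.

For an edge $e$ at $v$, let $\Theta_e^v$ be obtained by replacing $e$ with a $2$-cycle starting at $v$, followed by a single edge. As in \eqref{eq:lambda}, points of this type satisfy $\lambda^a=1$ and $\lambda\ne1$. So they are finite in number. The cone has dimension $\nu$, and Lemma~\ref{lem:local}(2) applies. Such a point therefore lies on a vertex curve at $v$ and on a flat curve on $e$.

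\textbf{Step 1.} \emph{Given a good vertex curve at $v$ with $G$ not cyclic, there is a good flat curve on each edge $e$ at $v$.}

If one slope at $v$ is primitive, then $G$ is generated by the difference of the other two special points. So here all edges at $v$ are bounded. The quotient of $G$ by the difference of the two special points other than $e$ is cyclic and non-zero. Embed it in $\QQ/\ZZ$ and apply Lemma~\ref{lem:cusps}. We get a point of type $\Theta_e^v$, and the flat curve through it is good.

\textbf{Step 2.} \emph{Given a good flat curve on an edge $e$ from $v$ to $w$, there is a good vertex curve at $w$ or a good edge curve.}

Take a point $y$ with $\lambda=1$. There $\lambda'$ is a root of unity. If $\lambda'\ne1$, then $y$ has type $\Theta_e^w$, and the vertex curve through it is good by \eqref{eq:tate}.

If $\lambda'=1$, then in the type of $y$ the edge $e$ is replaced by an edge $e_v$, a $2$-cycle, and an edge $e_w$. Let $U_\Theta$ be the toric variety of the cone of $\Theta$; it has dimension $\nu-1$. Forgetting the $2$-cycle is a map of cones. After rescaling, it gives a morphism $\psi\colon\Spec R\to U_\Theta$.

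Choose $\nu-2$ functions that, together with the character $\ell_e$, form a system of parameters at the fixed point of $U_\Theta$. Their pullbacks and $t_{e_v}$ vanish on some curve through $y$. Along this curve the node $e_v$ persists, and so do the nodes of all edges of $\Theta$ other than $e$.

The node $e_w$ persists too. Otherwise the general point would have type $\Theta_e^w$, or it would have an elliptic component at $w$. In the first case $\lambda'$ would be a constant different from $1$. In the second, two points differing by torsion would collide on a N\'eron polygon. Both are impossible. So the $2$-cycle is smoothed. We obtain an edge curve, which is good by \eqref{eq:tate}.

\textbf{Step 3.} \emph{The genus drops.}

Apply Steps 1 and 2 along a path towards a leg. The group $G$ is cyclic for every edge curve, and for every vertex curve next to a leg. So we reach a good vertex or edge curve with $G$ cyclic. Lemma~\ref{lem:cusps} with $\chi=0$ gives a point $y$ whose type is $\Theta$ with a loop of slope zero, attached at a vertex or inside an edge.

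Such a type occurs at finitely many points of $W$. Indeed, the two branches of the node have the same image in the torus. For a loop inside an edge, the map on the component is a monomial, so their ratio is a root of unity of bounded order. For a loop at a vertex, the map is the composition of $t\mapsto(t,1-t)$ with an isogeny and a translation, and it identifies only finitely many pairs.

Let $t_0$ be the parameter of the loop, and define $\psi$ as above. The fibre of
\[
(\psi,t_0)\colon\Spec R\longrightarrow U_\Theta\times\mathbb A^1
\]
over the fixed point involves only the types just described. So this morphism is finite and surjective after completion. Take a divisor $D\subset W$ through $y$ having a branch that dominates $U_\Theta\times\{0\}$. Its general fibre is irreducible with one node. The maps to $S_\Delta$ extend to this fibre after scaling the characters, and their image cycles lie in $V$.

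We check that the general such map is birational onto its image. Suppose $u_i=u_j$ with $i\neq j$, and let $m\in M$ be primitive and orthogonal to $u_i$. Along any arc, the order of $x^m(q_i)/x^m(q_j)$ is, up to sign, the difference of the moments of the two legs. By Lemma~\ref{lem:flows} this is a non-zero functional on the cone of $\Theta$. So a power of the ratio is a unit times the pullback of a non-trivial character of $U_\Theta$, and the ratio is not identically $1$ on $D$. Thus the $q_i$ have distinct images. The boundary pulls back to the reduced divisor $\sum q_i$, so the map is birational.

The image is therefore an integral curve of genus $g-1$, and it determines the point of $D$ up to finitely many choices. Together with their torus translates, these images form a family of dimension $\nu+1=(g-1)+n-1$. Its closure is a component $V'\subset V$. For $m\in M_\Delta$ the divisor $d(V)D_m$ stays principal under this specialization, so $d(V')\mid d(V)$.
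\end{proof}

\section{Degeneration of curves on polarized toric surfaces}\label{sec:deg}

\subsection{The degeneration result}
Since $d(V)$ divides $r(\Delta)$, the Main Theorem follows by induction on the genus from the next statement.

\begin{thm}\label{thm:main}
Let $\Delta$ be a lattice polygon, and assume $p\ne2$.
\begin{enumerate}
\item A component $V$ of genus $g\ge2$ contains a component $V'$ of genus $g-1$ with $d(V')\mid d(V)$.
\item A component $V$ of genus one contains $V^\irr_{0,\Delta}$ if and only if $d(V)$ is not mixed.
\item If $r(\Delta)>1$, there is a component $V$ of genus one with $d(V)=r(\Delta)$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of \textup{(1)}]
By Lemma~\ref{lem:W}, a whole equivalence class of chambers of genus $g$ occurs in $W$. Apply Propositions~\ref{prop:collapse} and~\ref{prop:drop}.
\end{proof}

\subsection{Genus one}
The following description extends those in \cite[\S3]{LT23} and \cite[\S5.3]{CHT22}; compare \cite{BT}. Up to translation, $n$ points on an elliptic curve $E$ amount to a homomorphism to $E$ from the lattice of vectors in $\ZZ^n$ with sum zero. This lattice contains $M_\Delta$ as a direct summand. So the configurations inducing a given homomorphism $\beta\colon M_\Delta/M\to E$ form a torsor under $E^{n-3}$.

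Letting $(E,\beta)$ vary non-trivially over an irreducible curve $B$, we get an irreducible family $\mathcal A\to B$ of dimension $n-2$. By dimension, every component of genus one comes from a dense open subset of such a family.

\begin{proof}[Proof of \textup{(2)}]
Put $d=d(V)$. There are three cases.

\emph{Case 1: $p\nmid d$.} Since $dD_m$ is principal for all $m\in M_\Delta$, the slopes of all types in $W$ lie in $\frac1dN_\Delta$. So the $u_i$ span $L$. Propositions~\ref{prop:collapse} and~\ref{prop:drop} show that $V$ contains the unique component of genus zero.

\emph{Case 2: $d>1$ is a power of $p$.} Choose a basis $m_0,m_1$ of $M_\Delta$ such that $m_0$ and $dm_1$ generate the kernel of $M_\Delta\to E$. Put $a_i=\langle m_0,u_i\rangle$ and $b_i=\langle m_1,u_i\rangle$. The kernel contains $M$, and $u_i$ is primitive, so $p\nmid a_i$. The family $\mathcal A$ is defined by
\begin{equation}\label{eq:A}
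\sum a_iq_i=0,\qquad\sum b_iq_i=\beta(m_1).
\end{equation}
We may assume that $B$ is smooth and has a supersingular fibre, over a point $o$. The non-zero section $\beta(m_1)$ specializes to zero there.

Let $c_1,\dots,c_n\in K$ be general. The form $\sum a_i\,dz/(c_i-z)$ has $n\ge3$ simple poles, so it has a zero $z_0\in K\setminus\{c_i\}$. Let $q_i$ be the point of the formal group with parameter $\varepsilon/(c_i-z)$. Divide the first equation of \eqref{eq:A} by $\varepsilon$. The equations become
\[
\sum\frac{a_i}{c_i-z}=O(\varepsilon),\qquad\beta(m_1)=O(\varepsilon).
\]
These are two equations on the three-dimensional formal neighbourhood of $(0,z_0,o)$ in $\mathbb A^2\times B$. So they have a curve of solutions. On it $\varepsilon$ is not identically zero, because the solution with $\varepsilon=0$ is isolated.

The stable limit along this curve is $(\PP^1;c_1,\dots,c_n)$ with an elliptic tail at $z_0$. The tail has no marked points, so the limit map contracts it. Hence $V$ contains a general rational curve.

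\emph{Case 3: $d$ is mixed.} Suppose that $V\supset V^\irr_{0,\Delta}$. Specialize a general member of $V$ to a general rational curve over a discrete valuation ring. The rational curve is smooth at its boundary points. So the $q_i$ specialize to one rational component of a semistable model.

If $E$ has good reduction, all $q_i$ then have the same reduction. The image of $\beta$ lies in the kernel of reduction and is a $p$-group. If $E$ has multiplicative reduction, all $q_i$ reduce to one component of the N\'eron polygon. The image of $\beta$ then consists of roots of unity and has order prime to $p$. In both cases $d$ is not mixed, a contradiction.
\end{proof}

\begin{proof}[Proof of \textup{(3)}]
Ordinary elliptic curves, and all elliptic curves in characteristic zero, have points of every order. So there is a family $\mathcal A$ with $\beta$ injective.

We first check that the $q_i$ are generically distinct. If $q_i=q_j$ throughout $\mathcal A$, then $q_i-q_j=D_m$ as formal sums, for some $m\in M$. Then $\langle m,u_i\rangle=1$, and $m$ vanishes on a third primitive vector $u_k$. So $u_i,u_k$ generate $N$, contradicting $r(\Delta)>1$.

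Next, let $X'$ be the normalization of the image of a general member. The map $E\to X'$ is unramified over the boundary. If $X'$ were rational, every $D_m$ would be the pullback of a divisor of degree zero on $\PP^1$, and $\beta$ would vanish. So $E\to X'$ is an isogeny.

If its degree were greater than one, then $X'$ would have $n'<n$ boundary points. By the description above it would depend on at most $n'-2$ parameters. So would its cover $E$, whereas $\dim\mathcal A=n-2$. Hence the map is birational. The images and their torus translates form a family of dimension $n$, whose closure is the required component.
\end{proof}

\end{document}
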